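\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\renewcommand{\o}{{\mathcal O}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\fitt}{\operatorname{Fitt}}
\newcommand{\chh}{\operatorname{Ch}}
\newcommand{\kdiv}{\operatorname{KDiv}}

\begin{document}

\title{K-flat divisors and their Chow forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koll\'ar's theorem that K-flat relative Mumford divisors of a given degree are parametrized by a separated scheme of finite type. The moduli space is cut out of a projective space of forms by one open condition and some closed ones.
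\end{abstract}

\maketitle

\tableofcontents

When a pair $(X,\Delta)$ degenerates, the components of $\Delta$ may acquire embedded points, so flatness is too much to ask of them. If one simply disregards subsets of codimension 2, then even a line in a plane has an infinite dimensional space of first order deformations. Koll\'ar's K-flatness \cite{Kol19}, \cite[Chap.7]{Kol23} lies between these extremes. The moduli theory of stable pairs over non-reduced bases rests on his theorem that K-flat divisors have a fine moduli space. A proof has to overcome two problems.
\begin{itemize}
\item The definition involves all finite morphisms to $\p^n$. These come from arbitrary ample line bundles, and new ones may appear after a base change. So it is not even clear that K-flat divisors form a functor.
\item A divisor has to be recovered from its Chow form over a non-reduced base, and one needs equations for the forms that occur.
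\end{itemize}
We solve each of them by a short, direct argument. The proof uses only textbook facts, and none of the results of \cite{Kol19, Kol23}.

All schemes are locally Noetherian, as is implicit in \cite{Kol19}. There is no restriction on the characteristic. Closures of subschemes are scheme-theoretic. A {\it relative Cartier divisor} is an effective Cartier divisor that is flat over the base.

\begin{defn}[Mumford divisors]\label{mumf.defn}
Let $Y\to T$ be flat and of finite type, with $S_2$ fibers of pure dimension $r$, and let $\sing(Y/T)$ be the closed set where it is not smooth. Call a closed subset $Z\subset Y$ {\it small,} and its complement {\it big,} if $\dim Z_t\leq r-2$ for every $t\in T$.

A closed subscheme $D\subset Y$ is a {\it relative Mumford divisor} if, for some small $Z$,
\begin{enumerate}
\item $D\setminus Z$ is a relative Cartier divisor on $Y\setminus Z$,
\item $D$ is the closure of $D\setminus Z$, and
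\item $D\cap\sing(Y/T)\subset Z$.
\end{enumerate}
This is equivalent to \cite[Defn.1]{Kol19}; see (\ref{basic.say}.4). We call $Z$ an {\it exceptional set} for $D$. Replacing it by $Z\cap D$, we can always arrange that $Z\subset D$.

For $T'\to T$, the {\it divisorial pull-back} $D_{T'}$ is the closure of $(D\setminus Z)\times_TT'$ in $Y_{T'}$. It is a relative Mumford divisor over $T'$. Given a relatively ample line bundle on $Y$, we say that $D$ has {\it degree} $d$ if every $D_t$ has degree $d$.
\end{defn}

\begin{defn}[K-flatness]\label{kflat.defn}
Let $X\to T$ be flat and projective, with $S_2$ fibers of pure dimension $n$, and let $D\subset X$ be a relative Mumford divisor. A finite $T$-morphism $\pi:X\to\p^n_T$ gives a relative Mumford divisor $\pi_*D\subset\p^n_T$; we recall its definition in (\ref{push.defn}). Following \cite[Defn.2]{Kol19}, {\it K-flatness} of $D$ is defined in three steps.
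\begin{enumerate}
\item If $T$ is local with infinite residue field, it means that $\pi_*D$ is relative Cartier for every finite $\pi$.
\item If $T$ is local, it means that $D_{T'}$ satisfies (1) for some flat, local $T'\to T$, where $T'$ has infinite residue field.
\item In general, it means that (2) holds over every local ring of $T$.
\end{enumerate}
One can replace `some' by `every' in (2). We do not assume this; it comes out of the proof in (\ref{crit.pf}).
\end{defn}

Our aim is to prove the following, which is \cite[Thm.4]{Kol19} and \cite[Thm.7.3]{Kol23}. The proof is completed in (\ref{main.pf}).

\begin{thm}[Koll\'ar]\label{main.thm}
Let $X\to S$ be flat and projective, with $S_2$ fibers of pure dimension $n$. Fix a relatively ample line bundle and an integer $d\geq 0$. Then
$$
T\mapsto \{\mbox{K-flat relative Mumford divisors of degree $d$ on $X_T$}\}
$$
is a functor on $S$-schemes under divisorial pull-back. It is represented by a scheme $\kdiv_d(X/S)$ that is separated and of finite type over $S$.
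\end{thm}

{\it Complement \ref{main.thm}.1.} If $X\subset\p^N_S$ is polarized by $\o(1)$, then $\kdiv_d(X/S)$ is a locally closed subscheme of a projective space over $S$. It is closed if the fibers of $X\to S$ are geometrically normal.
\medskip

If $n=0$ then there is only the empty divisor, so we assume from now on that $n\geq 1$.

For $X\subset\p^N_S$, the $n$-tuples of forms of degree $m$ that have a common zero on $D$ make up a relative Mumford divisor $\chh_m(D)$ in a projective space; see (\ref{chow.defn}). The first of the two problems is settled by the next result, a version of \cite[Thms.55 and 61]{Kol19}.

\begin{thm}\label{crit.thm}
Let $X\to S$ be as in (\ref{main.thm}) with $X\subset\p^N_S$. Let $T$ be an $S$-scheme and $D\subset X_T$ a relative Mumford divisor of degree $d$.
\begin{enumerate}
\item $D$ is K-flat iff $\chh_m(D)$ is relative Cartier for every $m\geq 2$.
\item There is a closed subscheme $T^{\rm K}\subset T$ such that $D_{T'}$ is K-flat iff $T'\to T$ factors through $T^{\rm K}$.
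\end{enumerate}
\end{thm}

\subsection*{Comparison with earlier work}{\ }

The only earlier proof that I know of is Koll\'ar's, given in \cite{Kol19} and revised in \cite[Chaps.4 and 7]{Kol23}. We keep its overall plan, which is to compare K-flatness with Chow forms and then invert the Chow form. The three main technical steps are replaced.

\begin{say}[Changing the line bundle]
In \cite[(69)--(78)]{Kol19} one gets from linear projections to arbitrary finite morphisms by Bertini theorems in both directions. These reduce the question to families of curves over Artin rings, where formal projections are approximated by algebraic ones, with estimates on the poles of certain Laurent series.

Here we note that, for $\pi=(s_0{:}\cdots{:}s_n)$, the divisor $\pi_*D$ is given by the resultant of the sections $s_i-y_is_0$ on $D$. Multiplying these by auxiliary sections turns them into forms of degree $m$, and near a given point this changes the resultant only by a unit. So $\pi_*D$ is locally a pull-back of $\chh_m(D)$; see (\ref{mult.prop}). The principle behind this is the classical multiplicativity of resultants \cite{Jou91}, familiar also from Deligne pairings \cite{Elk89}.
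\end{say}

\begin{say}[Inverting the Chow form]
In \cite[Secs.5--6]{Kol19} one computes the ideal of Chow equations of a cycle with multiplicities, and then builds the moduli space from a generic flattening decomposition. We need neither. The Chow forms of divisors are characterized in (\ref{inverse.prop}) by one open and one closed condition, and generic flatness follows from these.

This gives (\ref{main.thm}.1) directly. Quasi-projectivity can also be extracted from Koll\'ar's proof, as noted in \cite[Sec.2]{AH26}; for properness compare \cite[(4.1)]{Kol19}.
\end{say}

\begin{say}[The Cartier condition]
The general representability theorem for Cartier pull-backs is quoted in \cite[(89)]{Kol19}. We use it only for divisors in projective space, where it has a proof of a few lines (\ref{cartier.lem}).
\end{say}

\begin{say}[Other sources]
The determinantal construction of Chow forms in families is due to Mumford \cite[Secs.5.3--5.4]{MFK94} and Fogarty \cite{Fog69}. For images defined by Fitting ideals see \cite[V.1.3]{EH00}; Fitting ideals are also used for divisorial supports in \cite[Chap.7]{Kol23}. The scheme $W(H)$ in (\ref{W.defn}) goes back to \cite{CW37} and is the one used in \cite[(93)]{Kol19}. Its study by general projections is classical; see \cite{Cat92}. Lemma~\ref{codim3.lem} is a special case of \cite[Cor.22]{Kol19}, and we prove it by the same infinitesimal method, which is Grothendieck's \cite[XI]{SGA2}.
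\end{say}

\begin{say}[Description of the sections]
Section~\ref{proj.sec} deals with the Cartier condition in projective space. Push-forwards and Chow divisors are set up in Section~\ref{chow.sec}. We prove (\ref{crit.thm}) in Section~\ref{crit.sec} and (\ref{main.thm}) in Section~\ref{rep.sec}.
\end{say}

\section{Mumford divisors in projective space}\label{proj.sec}

\begin{say}[Elementary properties]\label{basic.say}
We use two standard facts about a flat morphism $Y\to T$ of finite type. The associated points of $Y$ are the associated points of the fibers over the associated points of $T$ \cite[23.2]{Mat86}. A locally principal subscheme of $Y$ is a relative Cartier divisor iff its local equations are non-zerodivisors on the fibers \cite[22.5]{Mat86}. For $Y\to T$ as in (\ref{mumf.defn}) we get the following.
\begin{enumerate}
\item A relative Cartier divisor $H$ is the closure of its restriction to any big open set. Indeed, the fibers $H_t$ are $S_1$, so every associated point of $H$ is a generic point of some $H_t$. Hence two relative Mumford divisors that agree on a big open set are equal. In particular, $D_{T'}$ does not depend on $Z$, and divisorial pull-back is transitive. It is the ordinary pull-back if $D$ is relative Cartier, and also if $T'\to T$ is flat, since closure commutes with flat pull-back.
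\item If a locally principal subscheme $H$ agrees with a relative Mumford divisor $D$ on a big open set, then $H$ is relative Cartier and $H=D$. Indeed, a big open set contains the associated points of all the fibers $Y_t$.
\item If $H\subset E$ are relative Cartier divisors, then $E=H+R$ for a relative Cartier divisor $R$. This holds since a factor of a non-zerodivisor is a non-zerodivisor.
\item The set-theoretic fibers of a relative Mumford divisor $D$ have pure dimension $r-1$. To see this, apply the semicontinuity of fiber dimension \cite[13.1.3]{EGA4} to the irreducible components of $D$, whose generic points lie outside $Z$. Thus (\ref{mumf.defn}.3) implies that $Y_t$ is smooth at the generic points of $D_t$, as required in \cite[Defn.1]{Kol19}. Conversely, the latter condition implies that $D\cap\sing(Y/T)$ is small, so it can be added to $Z$.
\end{enumerate}
\end{say}

All the closed conditions in this paper come from the following well known lemma.

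\begin{lem}\label{contain.lem}
Let $Y\to T$ be flat and projective, and $Y'\subset Y$ a closed subscheme. Then there is a closed subscheme $T_0\subset T$ such that $Y'\times_TT'=Y\times_TT'$ iff $T'\to T$ factors through $T_0$.
\end{lem}

Proof. We may assume that $T$ is affine. For $j\gg 0$, the subscheme $Y'$ is cut out by sections $\sigma_1,\dots,\sigma_l$ of $\o_Y(j)$, and the direct image of $\o_Y(j)$ is a vector bundle on $T$ that commutes with base change. View the $\sigma_i$ as sections of this bundle, and let $T_0$ be their common zero scheme. \qed
\medskip

Recall that relative Cartier divisors of degree $e$ in $\p^r$ are represented by the projective space $|\o_{\p^r}(e)|$.

\begin{lem}\label{cartier.lem}
Let $E\subset\p^r_T$ be a relative Mumford divisor of degree $e$. Then there is a closed subscheme $T^{\rm car}\subset T$ such that $E_{T'}$ is relative Cartier iff $T'\to T$ factors through $T^{\rm car}$.
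\end{lem}

Proof. Apply (\ref{contain.lem}) to the universal hypersurface over $T\times|\o_{\p^r}(e)|$ and to its intersection with the preimage of $E$. We get a projective $T$-scheme $T^{\rm car}$ whose $T'$-points are the relative Cartier divisors $H\subset\p^r_{T'}$ of degree $e$ contained in $E\times_TT'$.

For such an $H$, we have $E_{T'}=H+R$ on a big open set by (\ref{basic.say}.3). The fibers of $R$ have degree $0$, so $R=\emptyset$ and $H=E_{T'}$. Conversely, if $E_{T'}$ is relative Cartier, then it is such an $H$. Thus $T'\to T$ has one lifting to $T^{\rm car}$ if $E_{T'}$ is relative Cartier, and none otherwise. So $T^{\rm car}\to T$ is a proper monomorphism, hence a closed immersion \cite[8.11.5]{EGA4}. \qed

\begin{lem}\label{codim3.lem}
Let $E\subset\p^r_T$ be a relative Mumford divisor of degree $e$. Assume that it is relative Cartier on an open set $U$ whose complement has codimension $\geq 3$ in every fiber. Then $E$ is relative Cartier.
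\end{lem}

Proof. We need to show that the ideal of $T^{\rm car}$ is zero. By Krull's intersection theorem, this can be checked in the rings $\o_{T,t}/\m_t^j$. So we may assume that $T=\spec A$, where $A$ is local Artin with residue field $k$.

Local cohomology vanishes in degrees below the depth, so $H^1(U_k,\o)=H^1(\p^r_k,\o)=0$. If $A\to A'$ is a surjection of local rings whose kernel has length 1, then the exact sequence
$$
0\to\o_{U_k}\to\o^*_{U_A}\to\o^*_{U_{A'}}\to 1
$$
shows that $\pic(U_A)\to\pic(U_{A'})$ is injective. By induction, so is $\pic(U_A)\to\pic(U_k)$. Therefore $E\cap U$ is the zero scheme of a section of $\o_U(e)$. The section extends to $\p^r_A$, which is Cohen-Macaulay. Now use (\ref{basic.say}.2). \qed

\section{Fitting images and Chow divisors}\label{chow.sec}

\begin{defn}[Fitting image]\label{fitt.defn}
For a finite morphism $g:E\to Y$, let $\fitt(E\to Y)\subset Y$ be the subscheme defined by the $0$th Fitting ideal of $g_*\o_E$. Locally, if $g_*\o_E$ is the cokernel of a map $\o_Y^{c}\to\o_Y^{a}$, this ideal is generated by the $a\times a$ minors. By \cite[Sec.20.2]{Eis95}, the Fitting image
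\begin{enumerate}
\item commutes with every base change $Y'\to Y$,
\item has support $g(E)$, and
\item equals $E$ if $g$ is a closed immersion.
\end{enumerate}
\end{defn}

\begin{lem}\label{fitt.lem}
Let $Y\to T$ be smooth of relative dimension $r$ and $g:E\to Y$ finite. Assume that $E\to T$ is flat, with Cohen-Macaulay fibers of pure dimension $r-1$. Then $\fitt(E\to Y)$ is a relative Cartier divisor, and the cycle of its fiber over $t\in T$ is $g_*[E_t]$.
\end{lem}

Proof. Locally on $Y$, choose an exact sequence $0\to {\mathcal K}\to\o_Y^a\to g_*\o_E\to 0$. Since $E$ is flat over $T$, so is ${\mathcal K}$, and the sequence stays exact on the fibers. By the Auslander-Buchsbaum formula, each ${\mathcal K}_t$ is locally free of rank $a$, hence so is ${\mathcal K}$. Thus the Fitting ideal is generated by the determinant of ${\mathcal K}\to\o_Y^a$. This is nonzero at the generic points of $Y_t$. At a codimension 1 point of $Y_t$, its order is the length of $g_*\o_{E_t}$, as one sees by diagonalizing the matrix. \qed

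\begin{defn}[Push-forward]\label{push.defn}
Let $D\subset X\to T$ be as in (\ref{kflat.defn}), with exceptional set $Z$, and let $\pi:X\to\p^n_T$ be finite. The fibers of $D\setminus Z$ are Cartier divisors in smooth schemes, so (\ref{fitt.lem}) applies to $D\to\p^n_T$ over the big open set $\p^n_T\setminus\pi(Z)$. Set
$$
\pi_*D:=\mbox{the closure of }\ \fitt(D\to\p^n_T)\setminus\pi(Z).
$$
This is a relative Mumford divisor. By (\ref{basic.say}.1) and (\ref{fitt.defn}.1), it does not depend on $Z$ and it commutes with divisorial pull-back.

It agrees with the divisorial support of $\pi_*\o_D$, by which $\pi_*D$ is defined in \cite[(37), (44)]{Kol19}. There one works on a big open set, with \'etale local coordinates $x_1,\dots,x_n$ such that $\pi_*\o_D$ is finite and free over the ring of the first $n-1$ of them. If $\mu$ is the matrix of multiplication by $x_n$, one takes the divisor $\det(x_n-\mu)=0$, and then its closure. Since $x_n-\mu$ is a presentation matrix of $\pi_*\o_D$, this determinant generates the Fitting ideal.
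\end{defn}

From now on $X\subset\p^N_S$ is a closed subscheme, flat over $S$, with $S_2$ fibers of pure dimension $n$, and $T$ is an $S$-scheme.

\begin{say}[The incidence correspondence]\label{inc.say}
Fix $m\geq 2$. Let $B\cong\p^r_S$ be the projective space of nonzero $n$-tuples $(g_1,\dots,g_n)$ of forms of degree $m$ on $\p^N$, taken up to a common scalar. Let $I\subset X\times_SB$ be given by $g_1(x)=\cdots=g_n(x)=0$, with projections
$$
X\stackrel{p}{\longleftarrow} I\stackrel{q}{\longrightarrow} B.
$$
We use the same letters after a base change. Note that $p$ is a $\p^{r-n}$-bundle. Let $B^\circ\subset B$ be the open set over which $q$ has finite fibers. Then $q$ is finite over $B^\circ$.

\medskip
{\it Claim \ref{inc.say}.1.} $B\setminus B^\circ$ has codimension $\geq 3$ in every fiber of $B\to S$.
\medskip

Proof. We may work over an algebraically closed field. If a tuple has infinitely many zeros on $X$, then some $g_i$ vanishes on a positive dimensional irreducible component of $X\cap(g_1=\cdots=g_{i-1}=0)$. Any 3 distinct points impose independent conditions on forms of degree $m\geq 2$. So, once $g_1,\dots,g_{i-1}$ are fixed, $g_i$ lies in a finite union of linear subspaces of codimension $\geq 3$. \qed
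\medskip

For a closed subscheme $W\subset X_T$ and a small subset $Z\subset X_T$ set
$$
F(W):=\fitt\bigl(p^{-1}W\cap q^{-1}B^\circ_T\to B^\circ_T\bigr)
\quad\mbox{and}\quad
\Omega_Z:=B^\circ_T\setminus q(p^{-1}Z).
$$
The fibers of $p^{-1}Z\to T$ have dimension $\leq r-2$, so $\Omega_Z$ is big in $B_T$. Note that $F(W)\cap\Omega_Z$ depends only on $W\setminus Z$.
\end{say}

\begin{defn}[Chow divisors]\label{chow.defn}
Let $D\subset X_T$ be a relative Mumford divisor with exceptional set $Z$. Since $p$ is smooth, (\ref{fitt.lem}) applies to $p^{-1}D\to B_T$ over $\Omega_Z$. Thus
$$
\chh_m(D):=\mbox{the closure of }\ F(D)\cap\Omega_Z\ \mbox{ in } B_T
$$
is a relative Mumford divisor. As in (\ref{push.defn}), it does not depend on $Z$ and it commutes with divisorial pull-back.

The cycle of $\chh_m(D)_t$ is $q_*[p^{-1}D_t]$. Here $p^{-1}D_t$ is a complete intersection of $n$ divisors of bidegree $(m,1)$ in $D_t\times B_t$. If $h,\eta$ are the hyperplane classes of the two factors, then
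$$
\deg\chh_m(D)_t=(mh+\eta)^n\eta^{r-1}\cdot[D_t\times B_t]=nm^{n-1}\deg D_t.
\eqno{(\ref{chow.defn}.1)}
$$
\end{defn}

Push-forwards and Chow divisors are related as follows.

\begin{lem}\label{pull.lem}
Let $D\subset X_T$ be a relative Mumford divisor with exceptional set $Z\subset D$. Let $\pi:X_T\to\p^n_T$ be finite and $V\subset\p^n_T$ open. Let $g_1,\dots,g_n$ be forms of degree $m$ with coefficients in $H^0(V,\o_V)$ such that
\begin{enumerate}
\item their zero scheme on $X_T\times_TV$ is finite over $V$, and
\item their zero scheme on $D\times_TV$ is the graph of $\pi:D\cap\pi^{-1}V\to V$.
\end{enumerate}
Let $\beta:V\to B^\circ_T$ be the morphism that they define. Then $\beta^{-1}\Omega_Z=V\setminus\pi(Z)$, and on this open set $\beta^{-1}\chh_m(D)$ agrees with $\pi_*D$.
\end{lem}

Proof. By (2), the base change of $p^{-1}D\to B_T$ by $\beta$ is $\pi:D\cap\pi^{-1}V\to V$, and the preimage of $p^{-1}Z$ is $Z\cap\pi^{-1}V$. Now apply (\ref{fitt.defn}.1). \qed

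\section{A criterion for K-flatness}\label{crit.sec}

In (\ref{mult.prop}--\ref{univ.prop}), $(A,\m,k)$ is a local ring with infinite residue field, $T=\spec A$, and $D\subset X_T$ is a relative Mumford divisor of degree $d$ with exceptional set $Z\subset D$.

\begin{prop}\label{mult.prop}
If $\chh_m(D)$ is relative Cartier for every $m\geq 2$, then $\pi_*D$ is relative Cartier for every finite $\pi:X_T\to\p^n_T$.
\end{prop}

Proof. It is enough to prove this near each point $v$ of the closed fiber $\p^n_k$. Since $k$ is infinite, we can choose coordinates on $\p^n_T$ such that $v$ lies in the $0$th chart $\a^n_T=\spec A[y_1,\dots,y_n]$, and none of the coordinate points at infinity $e_1,\dots,e_n$ lies on $\pi(D_k)$.

Write $\pi=(s_0{:}\cdots{:}s_n)$, where the $s_i$ are sections of $L:=\pi^*\o(1)$, and set
$$
u_i:=s_i-y_is_0\quad\mbox{for}\quad i=1,\dots,n.
$$
The zero scheme of $u_1,\dots,u_n$ on $X_T\times_T\a^n_T$ is the graph of $\pi$ over $\a^n_T$.

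Set $K:=k(v)$ and view $X_K$ as the fiber of $X_T\times_T\a^n_T$ over $v$. For $J\subset\{1,\dots,n\}$ let $Y_J\subset X_K$ be the closed set $(u_i=0: i\notin J)$. It is the preimage under $\pi$ of the linear span of $v$ and of the $e_j$ for $j\in J$. This span has dimension $|J|$, and it is not contained in $\pi(D_K)$ if $J\neq\emptyset$. Since $\pi$ is finite,
$$
\dim Y_J\leq|J|,\quad\mbox{and}\quad \dim(Y_J\cap D_K)\leq|J|-1\ \mbox{ if } J\neq\emptyset.
\eqno{(\ref{mult.prop}.1)}
$$

Choose $m\geq 2$ such that $L^{-1}(m)$ is globally generated and every section of $\o_{X_T}(m)$ is the restriction of a form. Given finitely many points of $X_K$, some section in $H^0\bigl(X_T,L^{-1}(m)\bigr)$ vanishes at none of them, again since $k$ is infinite. Pick sections $a_1,\dots,a_n$ one after the other, such that $a_j$ is nonzero at all generic points of the sets
$$
Y_J\cap(a_i=0:i\in J')\quad\mbox{and}\quad Y_J\cap D_K\cap(a_i=0:i\in J'),
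$$
for every $J$ and every $J'\subset\{1,\dots,j-1\}$. Each $a_j$ then lowers the dimension of these sets. By (\ref{mult.prop}.1),
$$
Y'_J:=Y_J\cap(a_j=0:j\in J)
$$
is finite, and it is disjoint from $D_K$ unless $J=\emptyset$.

Lift $a_is_i$ and $a_is_0$ to forms of degree $m$. This gives forms $g_i$, with coefficients in $A[y_1,\dots,y_n]$, that restrict to $a_iu_i$. A common zero $x\in X_K$ of the $g_i$ lies on $Y'_J$, where $J=\{j:a_j(x)=0\}$. Thus the following hold over $v$.
\begin{enumerate}\setcounter{enumi}{1}
\item The $g_i$ have only finitely many common zeros on $X$.
\item None of the $a_j$ vanishes at a common zero of the $g_i$ on $D$.
\end{enumerate}
By properness, both hold over all points of an open neighborhood $v\in V\subset\a^n_T$. By (3), the $g_i$ and the $u_i$ define the same subscheme of $D\times_TV$. So (\ref{pull.lem}) applies, and $\pi_*D$ agrees with $\beta^{-1}\chh_m(D)$ on a big open subset of $V$. The latter is locally principal, hence $\pi_*D$ is relative Cartier on $V$ by (\ref{basic.say}.2). \qed

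\begin{prop}\label{univ.prop}
If $\pi_*D$ is relative Cartier for every finite $\pi:X_T\to\p^n_T$, then $\chh_m(D)$ is relative Cartier for every $m\geq 2$.
\end{prop}

Proof. Let $\a^l_T$ be the affine space of $(n+1)$-tuples $(h_0,\dots,h_n)$ of forms of degree $m$, and $G\subset\a^l_T$ the open set of tuples without common zeros on $X$. Its closed fiber $G_k$ is not empty. The universal tuple defines a morphism $\Pi:X_G\to\p^n_G$, which is finite since $\Pi^*\o(1)$ is relatively ample. Then $E:=\Pi_*D_G$ is a relative Mumford divisor of degree $m^{n-1}d$ over $G$.

\medskip
{\it Claim \ref{univ.prop}.1.} $E$ is relative Cartier.
\medskip

To see this, let $G^{\rm car}\subset G$ be as in (\ref{cartier.lem}), and let $\phi\in A[z_1,\dots,z_l]$ be in the ideal of its closure in $\a^l_T$. We need to show that $\phi=0$. Any $c\in A^l$ whose reduction lies in $G_k$ is a section of $G\to T$. By our assumption it factors through $G^{\rm car}$, so $\phi(c)=0$. Suppose that the coefficients of $\phi$ lie in $\m^j$. Modulo $\m^{j+1}$ we get a polynomial with coefficients in the $k$-vector space $\m^j/\m^{j+1}$ that vanishes on the Zariski dense set $G_k(k)$. So the coefficients lie in $\m^{j+1}$. By induction and Krull's intersection theorem, $\phi=0$, proving the claim.
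\medskip

The forms $g_i:=h_i-y_ih_0$ cut out the graph of $\Pi$ over $\a^n_G$. They define a morphism
$$
\gamma:\a^n_G\to B^\circ_G\to B^\circ_T.
$$
It is smooth, since $(y,h_0,h_1,\dots,h_n)\mapsto(y,h_0,g_1,\dots,g_n)$ is an automorphism of $\a^{n+l}_T$. It is also surjective: given a geometric point $(g_1,\dots,g_n)$ of $B^\circ_T$, take $y=0$, $h_i=g_i$ for $i\geq 1$, and any $h_0$ that is nonzero at the finitely many common zeros of the $g_i$ on $X$.

By (\ref{pull.lem}), applied over $G$, the subschemes $\gamma^{-1}\chh_m(D)$ and $E\cap\a^n_G$ agree on $\gamma^{-1}\Omega_Z=\a^n_G\setminus\Pi(Z_G)$. Each is the closure of its restriction to this open set, the first one because $\gamma$ is flat. So they are equal. By (\ref{univ.prop}.1), $\gamma^{-1}\chh_m(D)$ has an invertible ideal sheaf and is flat over $T$. Both properties descend along the faithfully flat morphism $\gamma$. Thus $\chh_m(D)$ is relative Cartier on $B^\circ_T$, hence everywhere by (\ref{inc.say}.1) and (\ref{codim3.lem}). \qed

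\begin{say}[Proof of (\ref{crit.thm})]\label{crit.pf}
Now $T$ is arbitrary. By (\ref{chow.defn}.1), each $\chh_m(D)$ has constant degree, so (\ref{cartier.lem}) attaches to it a closed subscheme $T_m\subset T$. Set
$$
T^{\rm K}:=\textstyle{\bigcap_{m\geq 2}}T_m.
$$
Let $T'\to T$ be a morphism. If $T'$ is local with infinite residue field then, by (\ref{mult.prop}--\ref{univ.prop}), $D_{T'}$ satisfies (\ref{kflat.defn}.1) iff $T'\to T$ factors through $T^{\rm K}$.

Whether a morphism factors through a closed subscheme can be tested on local rings, and after a faithfully flat extension. So `some' and `every' give the same notion in (\ref{kflat.defn}.2), and (\ref{crit.thm}.2) holds for every $T'$. The case $T'=T$ is (\ref{crit.thm}.1). \qed
\end{say}

\section{Representability}\label{rep.sec}

In this section we use (\ref{inc.say}) with $m=2$ and write $\chh:=\chh_2$. Our task is to decide which hypersurfaces in $B_T$ are Chow divisors. We start by checking that, near a general tuple of quadrics through a smooth point, the Fitting image is an ordinary image.

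\begin{lem}\label{generic.lem}
Let $W\subset X_T$ be a closed subscheme whose fibers over $T$ have dimension $\leq n-1$. For $x\in X_T$, let $\xi$ be the generic point of $p^{-1}(x)$ and set $b:=q(\xi)$.
\begin{enumerate}
\item $b\in B^\circ_T$ and $q^{-1}(b)\cap p^{-1}W\subset\{\xi\}$.
\end{enumerate}
If $x\in W\setminus\sing(X_T/T)$ then, in addition,
\begin{enumerate}\setcounter{enumi}{1}
\item $q$ maps $p^{-1}W$ isomorphically onto $F(W)$ over a neighborhood of $b$, and
\item $q$ is \'etale at $\xi$, and $q^{-1}F(W)=p^{-1}W$ near $\xi$.
\end{enumerate}
\end{lem}

Proof. Let $K$ be an algebraic closure of $k(x)$ and $\bar x\in X_K$ the induced $K$-point. Then $P:=p^{-1}(\bar x)$ is the space of tuples of quadrics that vanish at $\bar x$, and its generic point maps to $\xi$. Vanishing at any other point imposes $n$ independent linear conditions on $P$. By a dimension count, the geometric generic tuple in $P$ has only finitely many zeros on $X_K$, and none on $W_K\setminus\{\bar x\}$. This proves (1).

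If $\bar x$ is a smooth point, then the members of this tuple give local coordinates at $\bar x$. So $q$ is \'etale at $\xi$ by the Jacobian criterion. If also $x\in W$, then the geometric fiber of $p^{-1}W\to B_T$ over $b$ is a single reduced point. This morphism is finite over $B^\circ_T$, so it is a closed immersion over a neighborhood of $b$ by Nakayama's lemma. Now (2) follows from (\ref{fitt.defn}.3). Finally, near $\xi$, the subscheme $p^{-1}W$ is a section of the \'etale morphism $q^{-1}F(W)\to F(W)$, hence open in $q^{-1}F(W)$. \qed

\begin{defn}\label{W.defn}
Let $H\subset B_T$ be a relative Cartier divisor. Applying (\ref{contain.lem}) to $p:I_T\to X_T$ and $q^{-1}H\subset I_T$, we get the largest closed subscheme $W(H)\subset X_T$ such that
$$
p^{-1}W(H)\subset q^{-1}H.
\eqno{(\ref{W.defn}.1)}
$$
It commutes with every base change $T'\to T$. Its fibers over $T$ have dimension $\leq n-1$. Indeed, $n$ forms have a common zero on any $n$-dimensional projective scheme, so a fiber of dimension $n$ would force $H_t=B_t$.
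\end{defn}

\begin{prop}\label{inverse.prop}
Let $H\subset B_T$ be a relative Cartier divisor and set $W:=W(H)$. Then $H=\chh(D)$ for some relative Mumford divisor $D\subset X_T$ iff
\begin{enumerate}
\item $W\cap\sing(X_T/T)$ is small, and
\item $H\cap B^\circ_T\subset F(W)$ as schemes.
\end{enumerate}
Such a $D$ agrees with $W$ on a big open set, hence it is unique.
\end{prop}

Proof. Assume first that $H=\chh(D)$, and let $Z\subset D$ be an exceptional set. Thus $H=F(D)$ on $\Omega_Z$. Apply (\ref{generic.lem}) to $D$ and a point $x\notin Z$. By (\ref{generic.lem}.1), $b\in\Omega_Z$.

If $x\notin D$ then $b\notin F(D)$. So $b\notin H$ and $x\notin W$. If $x\in D$ then (\ref{generic.lem}.3) gives that
$$
q^{-1}H=p^{-1}D\quad\mbox{near }\xi.
\eqno{(\ref{inverse.prop}.3)}
$$
So $p^{-1}W\subset p^{-1}D$ near $\xi$. Since $\o_{X_T,x}\to\o_{I_T,\xi}$ is faithfully flat, $W\subset D$ near $x$.

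For the opposite inclusion, note that the associated points of $D$ lie outside $Z$, and $p$ is flat with integral fibers. So every associated point of $p^{-1}D$ is one of the points $\xi$ in (\ref{inverse.prop}.3). Therefore $p^{-1}D\subset q^{-1}H$, that is, $D\subset W$.

We have proved that $W=D$ outside $Z$, which gives (1). It also shows that $F(W)=H$ on $\Omega_Z$, and then (2) follows from (\ref{basic.say}.1).

Conversely, assume (1--2) and set $Z:=W\cap\sing(X_T/T)$. Apply (\ref{generic.lem}) to $W$ and a point $x\in W\setminus Z$. By (\ref{generic.lem}.2) and (\ref{W.defn}.1), $F(W)\subset H$ near $b$. Together with (2), this shows that
$$
F(W)=H\quad\mbox{near } b.
\eqno{(\ref{inverse.prop}.4)}
$$
By (\ref{generic.lem}.3), near $\xi$ the subscheme $p^{-1}W$ is the pull-back of $H$ by an \'etale morphism. So it is a relative Cartier divisor there. By faithful flatness, the ideal of $W$ is invertible at $x$, and $W$ is flat over $T$ at $x$. Thus the closure $D$ of $W\setminus Z$ is a relative Mumford divisor.

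On $\Omega_Z$ we have $\chh(D)=F(W)$. By (2) and (\ref{basic.say}.3), this equals $H+R$ for a relative Cartier divisor $R$. A generic point of $F(W)_t\cap\Omega_Z$ is the image of a generic point of $p^{-1}(W_t\setminus Z)$, so it is one of the points $b$ in (\ref{inverse.prop}.4), and does not lie on $R$. Hence $R=\emptyset$, and $\chh(D)=H$ by (\ref{basic.say}.1). \qed

\begin{say}[Proof of (\ref{main.thm}) and (\ref{main.thm}.1)]\label{main.pf}
K-flat divisors glue over open covers of the base, so (\ref{main.thm}) is local on $S$. Replacing the polarization by its $j$th power multiplies all degrees by $j^{n-1}$. We may thus assume that $X\subset\p^N_S$, polarized by $\o(1)$. By (\ref{crit.thm}.2), divisorial pull-back preserves K-flatness, so we do have a functor.

Set $e:=n2^{n-1}d$ and let $Q:=|\o_B(e)|$, a projective space over $S$. Let $H^u\subset B_Q$ be the universal hypersurface and $W^u:=W(H^u)$. A morphism $T\to Q$ is the same as a relative Cartier divisor $H\subset B_T$ of degree $e$, and then $W(H)=W^u\times_QT$.

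Since $W^u\cap\sing(X_Q/Q)$ is proper over $Q$, the points over which its fiber has dimension $\leq n-2$ form an open subscheme $Q_1\subset Q$. It represents the condition (\ref{inverse.prop}.1).

Let $\bar F$ be the closure of $F(W^u)$ in $B_Q$. Applying (\ref{contain.lem}) to $H^u\cap\bar F\subset H^u\to Q$, we get a closed subscheme $Q_2\subset Q$ that represents the condition $H\subset\bar F\times_QT$. By (\ref{basic.say}.1), this inclusion can be checked on $B^\circ_T$, where $\bar F\times_QT$ equals $F(W(H))$ by (\ref{fitt.defn}.1). So $Q_2$ represents the condition (\ref{inverse.prop}.2).

Set $C:=Q_1\cap Q_2$. By (\ref{inverse.prop}) and (\ref{chow.defn}.1), $D\mapsto\chh(D)$ is a bijection
$$
\left\{
\begin{array}{c}
\mbox{relative Mumford divisors $D\subset X_T$ of degree $d$}\\
\mbox{such that $\chh(D)$ is relative Cartier}
\end{array}
\right\}
\longrightarrow C(T).
$$
It commutes with pull-back, so there is a universal divisor $D^u\subset X_C$. By (\ref{crit.thm}.1), every K-flat divisor of degree $d$ belongs to the left hand side. Applying (\ref{crit.thm}.2) to $D^u$, we conclude that our functor is represented by
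$$
\kdiv_d(X/S):=C^{\rm K}\subset C\subset Q.
$$
This is a locally closed subscheme of $Q$, hence separated and of finite type over $S$. If the fibers of $X\to S$ are geometrically normal, then $\sing(X/S)$ is small. In that case $Q_1=Q$, and $\kdiv_d(X/S)$ is closed in $Q$. \qed
\end{say}

\end{document}
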